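# Serrin's problem for nonlocal operators in arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=\Psi(-\Delta)$, where $\Psi$ is a Bernstein function with weak scaling at infinity, and let $V$ be the associated renewal function. Suppose that $Lu=f(u)$ in a bounded open set $D$, that $u\ge0$ vanishes outside $D$, and that $u/V(\operatorname{dist}(\cdot,D^c))$ tends to a positive constant at $\partial D$. We prove that $D$ is a ball. Nothing is assumed about $\partial D$, and no differentiability of the quotient is required. For Lipschitz sets, under the natural growth bound, the boundary condition is needed only almost everywhere.

## 1. Introduction

Let $d\ge2$ and let $\Psi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\,\mathfrak m(ds)$ be a Bernstein function. Our only assumption on $\Psi$ is that, for some $0<a\le a'<1\le b$,
$$b^{-1}(R/r)^{a}\le \Psi(R)/\Psi(r)\le b\,(R/r)^{a'}\qquad(1\le r\le R).\tag{1}$$
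Put $g_s(h)=(4\pi s)^{-d/2}e^{-|h|^2/4s}$ and $j=\int g_s\,\mathfrak m(ds)$. Then
$$Lv(x)=\Psi(-\Delta)v(x)=\tfrac12\int\big(2v(x)-v(x+h)-v(x-h)\big)\,j(h)\,dh.\tag{2}$$
Let $V$ be the renewal function of the ladder-height process of one coordinate of the Lévy process generated by $-L$. For $L=(-\Delta)^s$ it is a multiple of $t_+^s$.

Let $D\subset\mathbb R^d$ be bounded and open, and let $\delta(x)=\operatorname{dist}(x,D^c)$. A *solution* is a function $u\in C(\mathbb R^d)$ with $u\ge0$, $u\not\equiv0$ and
$$Lu=f(u)\ \text{ in }\mathcal D'(D),\qquad u=0\ \text{ in }D^c.$$
Continuous viscosity solutions satisfy the equation in this sense, by the usual sup- and inf-convolution argument.

### Results

**Theorem A.** *Let $D$ be any bounded open set, let $f$ be locally Lipschitz on $[0,\infty)$, and let $u$ be a solution. Suppose that, for some $c>0$,*
$$\lim_{D\ni x\to z}\frac{u(x)}{V(\delta(x))}=c\qquad\text{for every }z\in\partial D.\tag{3}$$
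*Then $D$ is a ball, and $u$ is radial and strictly radially decreasing in $D$.*

*The same holds if the hypothesis on $f$ is replaced by the following: $u>0$ in $D$, and $f$ is bounded and locally Lipschitz on $(0,\max u]$ with $|f'(t)|\le Ct^{-2}$.*

**Theorem B.** *Let $D$ be a bounded open set with Lipschitz boundary, inner normal $n$ and surface measure $\sigma$. Let $f$ be locally Lipschitz on $[0,\infty)$, and let $u$ be a solution with $u\le CV(\delta)$. Suppose that, for some $c\ge0$,*
$$\lim_{t\downarrow0}\frac{u(z+tn(z))}{V(t)}=c\qquad\text{for $\sigma$-a.e. }z\in\partial D.\tag{4}$$
*Then the conclusion of Theorem A holds.*

**Corollary C.** *Let $D$ be a nonempty bounded open set, and let $u\in C(\mathbb R^d)$ satisfy $Lu=1$ in $D$ and $u=0$ in $D^c$. If (3) holds for some $c\in\mathbb R$, then $D$ is a ball.*

For general $f$, the degenerate case $c=0$ is treated only for Lipschitz sets. We do not know whether the growth bound in Theorem B can be dropped.

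### Previous results and what is new

For the Laplacian, the theorem is due to Serrin [Se]. Vogel [Vo] and Figalli and Zhang [FZ] extended it to rough domains. The best nonlocal results known to us are the following.

- **General $\Psi$.** Biswas and Jarohs [BJ, Theorems 2.1 and 2.2] prove symmetry under (1) and (3), with $c\ge0$. They also assume that $\partial D\in C^2$, that $u/V(\delta)\in C^2(\overline D)$, and that the radial profile of $j$ satisfies $j(r)\le Cj(r+1)$ for $r\ge1$.
- **Fractional Laplacian, moving planes.** Fall and Jarohs [FJ] treat $C^2$ sets. Their corner argument requires $u/\delta^s\in C^1(\overline D)$; see the revised version of [FJ] and the discussion in [DM]. For solutions with an interior pole in $C^2$ sets, Baratta [Ba] weakens this to a first-order tangential cancellation condition.
- **Fractional Laplacian, $f(t)=\lambda t^{p-1}$.** For $1\le p\le2$, Djitte and Minlend [DM] need no differentiability of $u/\delta^s$, but assume that $D$ is convex and $C^{1,1}$. For $1<p<2$, the preprint [X] treats $C^3$ domains that locally minimize the corresponding Sobolev constant.

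Theorems A and B remove all three additional hypotheses of [BJ], and Theorem B contains both of the theorems just quoted from that paper. Theorem A also removes convexity and smoothness from [DM]. To our knowledge both theorems are new even for $(-\Delta)^s$.

### Method

We do not use moving planes. Theorem B follows from an integral identity for the midpoints of chords of the level sets of $u$. This is an infinitesimal form of Brock's continuous Steiner symmetrization [Br]. The sign of the interaction between two chords is the mechanism used in [CHVY] and [DV]. The main work is to control the boundary term.

For Theorem A we prove that (3) forces $\partial D$ to be Lipschitz. The regularity theory for nonlocal one-phase problems in [DSS, RW, BRW] concerns operators of a fixed order $2s$ and does not cover (1). We follow the outline of Caffarelli's $\varepsilon$-monotonicity iteration [Ca] and double the variables as in [IL]. The new device is a localized two-point distance $\Phi$ with $|\nabla_x\Phi|=|\nabla_y\Phi|$. It lets us compare $u$ with a rigid motion of itself, so that no dilation of $L$ is needed.

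## 2. Preliminaries

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,\Psi,D,f,u$. We use two known facts; see [BGR, Section 2] and [Si].

- **(V1)** $V$ is continuous and vanishes on $(-\infty,0]$. It is strictly increasing and subadditive on $[0,\infty)$, and $V(t)^{-2}\asymp\Psi(t^{-2})$.
- **(V2)** $V$ is harmonic on $(0,\infty)$ for one coordinate of the process. In analytic terms (mollify and use Dynkin's formula), $V(x_d)$ is integrable against $j$ at infinity and $L[V(x_d)]=0$ in $\mathcal D'(\{x_d>0\})$.

For $0<r\le1$ put
$$V_r(t)=\frac{V(rt)}{V(r)},\quad W_r(t)=V_r(\min\{t,1/r\}),\quad j_r(h)=r^dV(r)^2j(rh),\quad u_{x,r}(y)=\frac{u(x+ry)}{V(r)}.$$
The operator $L_r$ with kernel $j_r$ corresponds to the Bernstein function $\Psi_r(\lambda)=V(r)^2\Psi(\lambda/r^2)$. In the rescaled domain, $L_ru_{x,r}=V(r)f(V(r)u_{x,r})$. Uniformly for $0<s\le t\le1/r$,
$$(t/s)^a\lesssim V_r(t)/V_r(s)\lesssim(t/s)^{a'},\tag{5}$$
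$$j_r(h)+|h||\nabla j_r(h)|\lesssim\frac1{|h|^{d}V_r(|h|)^{2}},\qquad j_r(h)\gtrsim\frac1{|h|^{d}V_r(|h|)^{2}}\ \text{ if }|h|\le\frac1r,\tag{6}$$
$$\int\min\{1,|h|^2/t^2\}\,j_r(h)\,dh\asymp\frac1{V_r(t)^{2}},\qquad\int_{|h|>t}W_r(|h|)\,j_r(h)\,dh\lesssim\frac1{V_r(t)}.\tag{7}$$

It suffices to check these for $r=1$. Estimate (5) follows from (1) and (V1). The upper bound in (6) and the first part of (7) follow from elementary Gaussian estimates and $\Psi(t^{-2})\asymp\int\min\{1,s/t^2\}\,\mathfrak m(ds)$. Together with (5), they give the second part of (7). They also show that, for small fixed $\varepsilon$ and $t\le\varepsilon$, the annulus $\varepsilon t<|h|<t/\varepsilon$ carries at least half of the first integral in (7). Since $j$ is positive and radially decreasing, the lower bound in (6) follows.

By subadditivity and (5), $V((1+o(1))t)=(1+o(1))V(t)$ as $t\to0$.

Since $\partial D$ is compact, the limit in (3) is uniform. Hence **in both theorems $u\lesssim V(\delta)$**. In particular, $u_{x,r}(y)\lesssim W_r(1+|y|)$ whenever $\delta(x)\lesssim r$.

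**Lemma 1.** *If $x\in D$ and $r=\min\{\delta(x),1\}$, then $\|u_{x,r}\|_{C^{1,a}(B_{1/2})}\lesssim1$. The integral (2) for $u$ converges absolutely and locally uniformly in $D$, so the equation holds pointwise. Moreover,*
$$|u(x)-u(y)|\lesssim V(\min\{|x-y|,1\})\qquad(x,y\in\mathbb R^d).\tag{8}$$

*Proof.* Let $w=u_{x,r}1_{B_2}$. In $B_{3/4}$ we have $(1+L_r)w=q$, where
$$q=w+V(r)f(V(r)w)+\int_{|z|>2}u_{x,r}(z)\,j_r(\cdot-z)\,dz.$$
By (6) and (7), the last term is uniformly bounded and Lipschitz. The second term is a uniformly bounded and Lipschitz function of $w$. This also holds under the alternative hypothesis of Theorem A, because then $u\asymp V(\delta)$ and so $w\gtrsim1$ in $B_{3/4}$.

The function $1/(1+\Psi_r)$ is completely monotone. It is the Laplace transform of a probability measure $\nu$ on $(0,\infty)$, and
$$\nu((0,s])\lesssim1/\Psi_r(1/s)\lesssim V_r(\sqrt s)^2\lesssim s^a\qquad(s\le1).\tag{9}$$
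The inverse of $1+L_r$ is convolution with $G=\int g_s\,\nu(ds)$. Let $\zeta\in C_c^\infty(B_\kappa)$ equal $1$ near $0$, where $\kappa$ is small in terms of $a$. In $B_{3/4-\kappa}$,
$$w=\int(\zeta g_s)*q\;\nu(ds)+K*w,\qquad K=(1+L_r)\big[(1-\zeta)G\big].$$
Each derivative of $(1-\zeta)g_s$ is bounded in $L^1$ uniformly in $s$. By (7), $K*w$ is therefore smooth with uniform bounds.

For $0\le\beta\le1$, convolution with $\zeta g_s$ maps $C^\beta$ to $C^{\beta+a}$ with norm $\lesssim1+s^{-a/2}$. Here the exponents $0$ and $1$ mean bounded and Lipschitz. This norm is $\nu$-integrable by (9). After finitely many iterations, $w$ and $q$ are Lipschitz in $B_{2/3}$. One more iteration gives the $C^{1,a}$ bound.

For $y\in B_{1/2}$ and $|h|\le1/10$, the same formula gives
$$|w(y+h)+w(y-h)-2w(y)|\lesssim|h|^2+\int_{(0,1]}\min\{|h|,|h|^2s^{-1/2}\}\,\nu(ds).$$
By (5)–(7),
$$\int_{B_1}\min\{|h|,|h|^2s^{-1/2}\}\,j_r(h)\,dh\lesssim s^{a/2}V_r(\sqrt s)^{-2}.$$
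The right side is $\nu$-integrable on $(0,1]$, by (9) and dyadic summation. This proves the convergence of (2).

Finally, if $x\in D$ and $|x-y|<r/2$, then (8) follows from the gradient bound and (5). Otherwise it follows from $u\lesssim V(\min\{\delta,1\})$. ∎

From now on, all we use about $f$ is that $f(u)$ is bounded and continuous in $D$.

**Limits of rescalings.** By subadditivity, (5), (6) and the Arzelà–Ascoli theorem, every sequence $r_k\to0$ has a subsequence along which
$$V_{r_k}\to V_0\ \text{ in }C_{\rm loc}(\mathbb R),\qquad j_{r_k}\to j_0\ \text{ in }C_{\rm loc}(\mathbb R^d\setminus\{0\}).\tag{10}$$
The kernel $j_0$ is radial. The limits satisfy (5), (7) and the two-sided kernel bound in (6), with $1/r=\infty$. We write $L_0$ for the operator with kernel $j_0$.

## 3. Proof of Theorem B

Fix a smooth convex function $\Gamma$ with $\Gamma=0$ on $(-\infty,1]$ and $\Gamma'=1$ on $[2,\infty)$. Let $\Theta(t)=t-\Gamma(t)$, and split $u=v_r+w_r$, where
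$$v_r=V(r)\,\Gamma(u/V(r))\in C^1_c(D),\qquad w_r=V(r)\,\Theta(u/V(r))\in[0,2V(r)].$$
Put $Q(s,t)=\Theta(s)+\Theta'(s)(t-s)-\Theta(t)$. Then $0\le Q(s,t)\lesssim\min\{|t-s|^2,|t-s|\}$, and in $D$
$$Lw_r(x)=\Theta'\Big(\frac{u(x)}{V(r)}\Big)f(u(x))+V(r)\int Q\Big(\frac{u(x)}{V(r)},\frac{u(x+h)}{V(r)}\Big)j(h)\,dh.\tag{11}$$
By Lemma 1 and the bound on $Q$, the integrals (2) for $v_r$ and $w_r$ converge absolutely and locally uniformly in $D$.

### 3.1. The chord identity

Write $x=(x_1,x')$. A *chord* is a triple $I=(x',t,(p,q))$, where $t>0$ and $(p,q)$ is a component of $\{u(\cdot,x')>t\}$. Its midpoint is $m_I=(p+q)/2$. Define a measure on chords by
$$\int\phi\,d\mu_r=\int_{\mathbb R^{d-1}}\int_0^\infty\Gamma'\Big(\frac t{V(r)}\Big)\sum_{(p,q)}\phi\big(x',t,(p,q)\big)\,dt\,dx'.$$
As $r\downarrow0$, $\mu_r$ increases to the measure $\mu$ obtained by replacing $\Gamma'$ by $1$.

If $u(x)>0$ and $\partial_1u(x)\ne0$, then $x_1$ is an endpoint of exactly one component of $\{u(\cdot,x')>u(x)\}$. Let $m(x)$ be the midpoint of that component. Elsewhere put $m(x)=x_1$. The function $m$ is Borel and bounded on $D$.

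By the one-dimensional Sard theorem, for each $x'$ almost every $t>0$ is a regular value of $u(\cdot,x')$. The area formula then shows that $\mu_r$ has finite mass $\frac12\int|\partial_1v_r|$. For bounded Borel $g$, the layer-cake and area formulas give
$$\int g\,v_r\,dx=\int\!\!\int_p^qg(s,x')\,ds\,d\mu_r,\qquad\int m\,g\,\partial_1v_r\,dx=\int m_I\big[g(p,x')-g(q,x')\big]\,d\mu_r.\tag{12}$$
In particular, $\int m\,f(u)\,\partial_1v_r\,dx=0$.

For small $\eta>0$ let $j^\eta=\int_{(\eta,\infty)}g_s\,\mathfrak m(ds)$. This kernel is smooth and integrable, has bounded gradient, and has strictly negative radial derivative away from $0$. Let $L^\eta v=\|j^\eta\|_1v-j^\eta*v$. For chords $I$ and $J=(y',t',(p',q'))$ put
$$F_\eta(I,J)=\int_p^q\!\!\int_{p'}^{q'}\partial_1j^\eta(s-s',x'-y')\,ds'\,ds=-F_\eta(J,I).$$
Since $v_r(p,x')=v_r(q,x')$, the first formula in (12) gives
$$L^\eta v_r(p,x')-L^\eta v_r(q,x')=\int F_\eta(I,J)\,d\mu_r(J).$$
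The second formula and antisymmetry now yield
$$-\int m\,\partial_1v_r\,L^\eta v_r\,dx=\frac12\iint\mathcal K_\eta\,d\mu_r\,d\mu_r,\qquad\mathcal K_\eta=-(m_I-m_J)F_\eta(I,J).\tag{13}$$

Translate the two intervals so that they are centred at $0$, and let $\chi$ be the convolution of their indicator functions. It is even and nonincreasing on $[0,\infty)$. With $\Delta=m_I-m_J$,
$$F_\eta(I,J)=\int_0^\infty\partial_1j^\eta(s,x'-y')\,\big[\chi(s-\Delta)-\chi(s+\Delta)\big]\,ds.$$
For $\Delta>0$ the bracket is nonnegative and has positive integral. Hence $\mathcal K_\eta\ge0$, with equality only if $m_I=m_J$, and $\mathcal K_\eta$ increases as $\eta$ decreases.

Fix a small $\eta_0$ and let $\eta\to0$ in (13). Since $Lv_r=f(u)-Lw_r$, we obtain
$$\frac12\iint\mathcal K_{\eta_0}\,d\mu_r\,d\mu_r\le T_r:=\int m\,\partial_1v_r\,Lw_r\,dx.\tag{14}$$

### 3.2. The boundary term

**Lemma 2.** *Along any sequence $r=r_k\to0$ satisfying (10), $\limsup T_r\le0$.*

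*Proof.* Fix $M$ large and $t_0$ small. We split $D$ into three regions.

*Region 1: $Mr\le\delta\le t_0$.* Let $0<t\le\min\{\delta(x),1\}$. Take a standard cutoff $\varphi$ equal to $1$ on $B(x,t/4)$ and supported in $B(x,t/2)$. By (7), $\|L\varphi\|_1\lesssim t^dV(t)^{-2}$. By (11), $Lw_r\ge-C$. Since $\int\varphi Lw_r=\int w_rL\varphi$, it follows that
$$\int_{B(x,t/4)}|Lw_r|\lesssim t^d\big(V(r)V(t)^{-2}+1\big).\tag{15}$$
The layer $\{t\le\delta\le2t\}$ is covered by $O(t^{1-d})$ such balls, and $|\nabla v_r|\lesssim V(t)/t$ there. Its contribution to $T_r$ is therefore $O(V(r)/V(t)+V(t))$. Summing dyadically, Region 1 contributes $O(M^{-a}+t_0^a)$.

*Region 2: the compact set $K=\{\delta\ge t_0\}$.* By (15), $\int_K|Lw_r|$ is bounded as $r\to0$. For fixed $s>0$, (11) shows that $Lw_r\to0$ uniformly on $K\cap\{u\ge s\}$. Since $u$ is nonnegative and $C^1$ in $D$, the supremum of $|\nabla u|$ on $K\cap\{u<s\}$ tends to $0$ with $s$. So the contribution of Region 2 tends to $0$.

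*Region 3: $\delta<Mr$.* Let $H_r=r\,\partial_1v_r\,Lw_r$. It vanishes unless $u\ge V(r)$, which forces $\delta\gtrsim r$. For $z\in\partial D$ and $U=u_{z,r}$, formula (11) reads
$$H_r(z+ry)=\Gamma'(U(y))\,\partial_1U(y)\Big[O(V(r))+\int Q\big(U(y),U(y+h)\big)\,j_r(h)\,dh\Big].\tag{16}$$
Where $\delta(z+ry)\gtrsim r$, Lemma 1 gives $|\nabla U(y)|\lesssim1$ and $Q\lesssim\min\{|h|^2,W_r(|h|)\}$. Hence $|H_r|\lesssim1$.

We claim that, for a.e. $z\in\partial D$,
$$u_{z,r}(y)\to P(y\cdot n(z))\quad\text{for all }y,\qquad\text{where }P=cV_0.\tag{17}$$
By the theorems of Lusin and Egorov, almost all of $\partial D$ is covered by countably many compact sets on which $n$ is continuous and (4) is uniform. Let $z$ be a density point of such a set $X$, at which $\partial D$ has a tangent plane. Put $t=y\cdot n(z)$. If $t>0$, there are $z_r\in X$ with $z+ry=z_r+rt\,n(z_r)+o(r)$, and (17) follows from (4) and (8). If $t\le0$, then $\delta(z+ry)=o(r)$, and (17) follows from $u\lesssim V(\delta)$.

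By Lemma 1, the convergence in (17) is in $C^1_{\rm loc}(\{y\cdot n(z)>0\})$. By (5)–(7), small and large $h$ contribute uniformly little to (16). Since $j_0$ is radial, for $y\cdot n(z)>0$ we get $H_r(z+ry)\to n_1(z)\,\mathcal H(y\cdot n(z))$, where
$$\mathcal H(t)=\Gamma'(P(t))\,P'(t)\int Q\big(P(t),P(t+h_d)\big)\,j_0(h)\,dh\ \ge0.$$
The function $\mathcal H$ does not depend on $z$. This is where the constancy of $c$ is used.

Next we examine $m$. The area formula for the projection $z\mapsto z'$ is
$$\int_{\partial D}\phi\,|n_1|\,d\sigma=\int_{\mathbb R^{d-1}}\sum_{z\in\partial D,\ z'=x'}\phi(z)\,dx'.$$
It shows that almost every line parallel to $e_1$ meets $\partial D$ in finitely many points, each having a tangent plane with $n_1\ne0$. It also shows that almost every $z$ with $n_1(z)\neq0$ lies on such a line. These points are the endpoints of the components of the section of $D$. We have $n_1>0$ at left endpoints and $n_1<0$ at right endpoints.

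Let $m_D(z)$ be the midpoint of the component ending at $z$, and put $m_D=0$ at the remaining boundary points. The two endpoints of each component cancel, so
$$\int_{\partial D}m_D\,n_1\,d\sigma=0.\tag{18}$$
Moreover, for a.e. $z$,
$$\limsup_{x\to z}\,n_1(z)\,m(x)\le n_1(z)\,m_D(z).\tag{19}$$
Indeed, suppose that $n_1(z)>0$ and that the component is $(z_1,z_1^*)$. For small $\varepsilon>0$, the point $(z_1^*+\varepsilon,z')$ lies outside $\overline D$. Hence $m(x)\le(x_1+z_1^*+\varepsilon)/2$ for $x$ near $z$. The case $n_1(z)<0$ is symmetric.

Take a partition of unity $\{\psi_i\}$ near $\partial D$, subordinate to Lipschitz graph charts. In a chart with inward direction $e$, write $x=z+rse$ with $z\in\partial D$. Then $dx=r\,(e\cdot n(z))\,ds\,d\sigma(z)$, and $\delta(x)/r\to s\,e\cdot n(z)$ for a.e. $z$. In Region 3 we have $0<s\lesssim M$. Fatou's lemma for bounded functions and (19) give
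$$\limsup\frac1r\int_{\{0<\delta<Mr\}}\psi_i\,m\,H_r\,dx\le\int_0^M\mathcal H(t)\,dt\int_{\partial D}\psi_i\,m_D\,n_1\,d\sigma.$$
By (18), the right sides sum to zero.

Altogether $\limsup T_r\lesssim M^{-a}+t_0^a$. Let $M\to\infty$ and $t_0\to0$. ∎

### 3.3. Conclusion

By (14), Lemma 2 and monotone convergence, $m_I=m_J$ for $\mu\otimes\mu$-almost all pairs. So $m_I$ equals a constant $\lambda$ almost everywhere. Disjoint intervals have different midpoints. Thus almost every set $\{u(\cdot,x')>t\}$ is empty or an interval centred at $\lambda$. By continuity, $u$ is symmetric about $\{x_1=\lambda\}$ and nonincreasing in $|x_1-\lambda|$.

The direction $e_1$ was arbitrary, and every symmetry plane contains the barycentre of $u$. Taking this point as the origin, $u$ is radial and nonincreasing. So $\{u>0\}$ is a ball $B\subset D$.

If $D\ne B$, the open set $D\setminus\overline B$ is nonempty, and there $f(0)=Lu=-j*u$. This is impossible, because $j*u$ has strictly negative radial derivative outside $\overline B$. Hence $D=B$.

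Finally, suppose that $u(x)=u(\bar x)$ for two points $x=se_1$ and $\bar x=s'e_1$ of $B$ with $0\le s<s'$. Let $\mathcal R$ be the reflection exchanging them, and let $\Pi$ be the half-space bounded by its mirror and containing $x$. The function $w=u-u\circ\mathcal R$ is odd under $\mathcal R$. It is nonnegative and not identically zero in $\Pi$, and $w(x)=0$. Therefore
$$0=Lw(x)=-\int_\Pi w(y)\big[j(x-y)-j(\bar x-y)\big]\,dy<0,$$
a contradiction. This proves Theorem B. ∎

## 4. Blow-ups under condition (3)

We now assume the hypotheses of Theorem A. After multiplying $u$ by a constant, $c=1$.

We first note how equations pass to the limit along (10). Suppose that $v_k\to v$ locally uniformly, that $|v_k(y)|\lesssim W_{r_k}(1+|y|)$, and that $L_{r_k}v_k\to0$ in $\mathcal D'(\Omega)$. Then $L_0v=0$ in $\mathcal D'(\Omega)$, because (7) controls the tails uniformly.

By (V2), for $0<x_d<1$,
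$$L[W_1(x_d)]=\int\big(V(y_d)-V(1)\big)_+\,j(x-y)\,dy.$$
This is finite and nondecreasing in $x_d$, so it is bounded for $0<x_d<1/2$. After rescaling, $L_r[W_r(y_d)]=O(V(r))$ for $0<y_d<1/(2r)$. Hence, for every unit vector $n$,
$$L_0[V_0(y\cdot n)]=0\quad\text{in }\{y\cdot n>0\}.\tag{20}$$

**Lemma 3.** *Let $w\ge0$ be continuous, with $w(y)\le CV_0(1+|y|)$ and $L_0w=0$ near a closed ball $\overline B$ centred at $y_0$. Let $K$ be compact and disjoint from $\overline B$. Then $\int_Kw\le C_{B,K}\,w(y_0)$, with $C_{B,K}$ independent of $w$. In particular, $w(y_0)=0$ implies $w\equiv0$.*

*Proof.* By mollification we may assume that $w$ is smooth. Take $0\le\varphi\in C_c^\infty(B)$ with $\varphi(y_0)=1$, and let $\varepsilon>w(y_0)$. Then $w-\varepsilon\varphi$ has a negative global minimum at some $y_1\in B$. At that point,
$$\varepsilon\|L_0\varphi\|_\infty\ge-L_0(w-\varepsilon\varphi)(y_1)\ge\int_Kw(y)\,j_0(y-y_1)\,dy.$$
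Now use the lower bound on $j_0$. ∎

Apply the lemma to $w=(V_0(y_d+h)-V_0(y_d))/h$, with $y_0=te_d$, $t>0$ and $K=[0,1]^{d-1}\times[-1,t/4]$. As $h\downarrow0$, $\int_Kw\to V_0(t/4)>0$. So the lower right derivative of $V_0$ is positive on $(0,\infty)$. In particular, $V_0$ is strictly increasing on $[0,\infty)$.

**Lemma 4.** *Let $x_k\in\overline D$ and $r_k\to0$, with $\delta(x_k)/r_k$ bounded. Along a subsequence satisfying (10), there are $t\ge0$ and a unit vector $n$ such that, locally uniformly,*
$$\delta(x_k+r_ky)/r_k\to(t+y\cdot n)_+,\qquad u_{x_k,r_k}(y)\to V_0(t+y\cdot n).$$
*Moreover, $V_0\in C^1(0,\infty)$ and $V_0'>0$. There is also $\delta_0>0$ such that*
$$\max_{\overline B(x,4s)}\delta\ge s\qquad(x\in\overline D,\ 0<s\le\delta_0).\tag{21}$$

*Proof.* Along a subsequence, the rescaled distances converge to $\rho=\operatorname{dist}(\cdot,Z)$, where $Z$ is closed and nonempty. By (3), $u_{x_k,r_k}\to U=V_0(\rho)$. In $\Omega=Z^c$ we have $L_0U=0$, and $U\in C^1$ by Lemma 1.

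Suppose first that $\Omega\ne\emptyset$. The function $\rho$ has no global maximum, since otherwise Lemma 3 applied to $\max U-U$ would make $U$ constant. Restricting $U$ to shortest segments ending on $Z$ shows that $V_0\in C^1(0,\sup\rho)$. Its derivative is positive, so $\rho=V_0^{-1}(U)\in C^1(\Omega)$.

Thus every $y\in\Omega$ has a unique nearest point in $Z$, namely $y-\rho(y)\nabla\rho(y)$. By Motzkin's theorem, a closed subset of $\mathbb R^d$ with this property is convex.

Take $y_0\in\Omega$, let $z$ be its nearest point in $Z$, and let $n=(y_0-z)/|y_0-z|$. By convexity, $\rho(y)\ge((y-z)\cdot n)_+$, with equality at $y_0$. By (20) and Lemma 3, $U=V_0((y-z)\cdot n)$ everywhere. So $\rho=(t+y\cdot n)_+$ for some real $t$.

The case $\Omega\ne\emptyset$ always occurs when $r_k=\delta(x_k)$. By compactness, there is therefore $\delta_0>0$ such that each $x$ with $0<\delta(x)\le\delta_0$ admits a point $\tilde x$ with $|\tilde x-x|=\delta(x)$ and $\delta(\tilde x)\ge\frac32\delta(x)$. If $0<\delta(x)<s\le\delta_0$, repeat this step until $\delta$ first reaches $s$. The final point has $\delta\le2s$, and the distance travelled is at most twice the increase in $\delta$. This proves (21) on $D$, and by continuity on $\overline D$.

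For a general sequence, (21) gives $\max_{\overline B_{4s}}\rho\ge s$ for all $s>0$. Hence $\Omega\ne\emptyset$ and $t\ge0$. ∎

After decreasing $\delta_0\le1$, we have three consequences.

**(B1)** If $0<\delta(x)\le\delta_0$, then $u(x)>0$ and $|\nabla u(x)|\asymp V(\delta(x))/\delta(x)$.

**(B2)** For each $p\in\partial D$ there are $z_k\to0$ with $\delta(p+z_k)/|z_k|\to1$.

**(B3)** For each $\varepsilon>0$ there is $\delta_\varepsilon>0$ with the following property. If $p\in\overline D$, $\delta(p)\le\delta_\varepsilon$ and $0<r\le\delta_\varepsilon$, then for some unit vector $n$,
$$u(p+r\xi')>u(p+r\xi)\quad\text{whenever }\xi,\xi'\in\overline B_5\text{ and }\xi'\cdot n\ge(\xi\cdot n)_++\varepsilon.$$

For (B1), use Lemma 4 with $r_k=\delta(x_k)$. The convergence is in $C^1$ near $0$, and $V_0'(1)>0$. For (B2), take $x_k=p$.

For (B3), suppose that it fails along $(p_k,r_k)$, with $\delta(p_k)\to0$ and $r_k\to0$. If $\delta(p_k)/r_k$ has a bounded subsequence, Lemma 4 and the strict monotonicity of $V_0$ give a contradiction. Otherwise $n=\nabla u(p_k)/|\nabla u(p_k)|$ works for large $k$, by (B1) and Lemma 1.

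## 5. The boundary is Lipschitz

For a unit vector $e$, let $\operatorname{Mon}(r,\theta,X)$ denote the statement
$$u(x)\le u(y+re)\quad\text{whenever }x\in X\text{ and }|x-y|\le\theta r.$$

**Proposition 5.** *Let $\beta=a^2/8$. There are $N_0$ and $\ell_0>0$, independent of $e$, with the following property. If $\theta\in[0.9,1]$, $N\ge N_0$, $Nr\le\ell_0$ and $\delta(x_*)\le\ell_0$, then*
$$\operatorname{Mon}\big(2r,\theta,B(x_*,5Nr)\big)\ \Longrightarrow\ \operatorname{Mon}\big(r,\theta-N^{-\beta},\{x_*\}\big).$$

*Proof.* A large constant $A=A(d)$ is fixed in Step 2. We take $\varepsilon=1/(600A)$ and $\ell_0=\min\{\delta_0,\delta_\varepsilon\}/10$, and finally $N_0$ large. Put
$$v=u_{x_*,r},\quad\Omega=(D-x_*)/r,\quad\rho=\operatorname{dist}(\cdot,\Omega^c),\quad\Lambda=N^{a/4},\quad\gamma=\Lambda^{-a/2}=N^{-\beta}.$$
By (B1), $\Omega$ and $\{v>0\}$ coincide in $B_{5N}$. The hypothesis reads
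$$v(x)\le v(y+2e)\qquad(x\in B_{5N},\ |x-y|\le2\theta).\tag{22}$$
Suppose the conclusion fails. Then $v(0)>v(y_*+e)$ for some $y_*$ with $|y_*|\le\theta-\gamma$. In particular $0\in\Omega$.

**Step 1: a gap away from the boundary.** We claim that
$$v(y+e)-v(x)\gtrsim\gamma\,\frac{V_r(\rho(x))}{\rho(x)}\qquad\text{if }|x|\le N,\ \ \rho(x)\ge\Lambda,\ \ |x-y|\le\theta-\frac\gamma2.\tag{23}$$
Let $P=\nabla v(x)$. By (B1), $|P|\asymp V_r(\rho(x))/\rho(x)$. By Lemma 1,
$$|v(x+\xi)-v(x)-P\cdot\xi|\lesssim\Lambda^{-a}|P|=\gamma^2|P|\qquad(|\xi|\le4).$$
Taking $\xi=2e-2\theta P/|P|$ and using (22), we find $P\cdot e\ge(\theta-C\gamma^2)|P|$. Hence $v(y+e)-v(x)\ge(\gamma/2-C\gamma^2)|P|$, which proves (23). In particular $\rho(0)<\Lambda$.

**Step 2: the two-point distance.** Let $R=AN^2$ and define
$$\Phi(x,y)=\max_{|\omega|=1}\big(|x+R\omega|+|y-R\omega|\big)-2R.$$
Equivalently,
$$\Phi(x,y)=\max_{|\omega|=1}\big[(x-y)\cdot\omega+E(x,\omega)+E(-y,\omega)\big],$$
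where $E(x,\omega)=|x+R\omega|-R-x\cdot\omega\ge0$. For $|x|<R$,
$$E(x,\omega)=\frac{|x|^2-(x\cdot\omega)^2}{|x+R\omega|+R+x\cdot\omega}.\tag{24}$$
Note that $\Phi(x,y)\ge|x-y|$ and $\Phi(0,y)=|y|$.

By (24), the function $(\xi,\omega)\mapsto E(N\xi,\omega)$ has $C^3$ norm $O(1/A)$ on $\overline B_2\times S^{d-1}$, uniformly in $N$. Write $\Phi(x,y)=F(x-y,x/N,y/N)$, where
$$F(h,\xi,\xi')=\max_{|\omega|=1}\big[h\cdot\omega+E(N\xi,\omega)+E(-N\xi',\omega)\big].$$
The function $\omega\mapsto h\cdot\omega$ has a unique, nondegenerate maximum. By the implicit function theorem, we can fix $A$ so large that the following holds for $\frac14\le|h|\le2$ and $|\xi|,|\xi'|\le2$. The maximizer $\omega$ is unique, $\big|\omega-h/|h|\big|\le\frac1{10}$, and $\|F\|_{C^2}\lesssim1$. In this range,
$$\nabla_x\Phi=\frac{x+R\omega}{|x+R\omega|}=\omega+O(N^{-1}),\qquad\nabla_y\Phi=\frac{y-R\omega}{|y-R\omega|}=-\omega+O(N^{-1}).\tag{25}$$
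Both gradients have length exactly $1$.

**Step 3: locating the bad pairs.** For $0<\tau\le1$ let
$$Z_\tau=\big\{(x,y):x\in\overline\Omega\cap\overline B_N,\ \ \Phi(x,y)\le\theta-\gamma,\ \ v(x)\ge\tau v(y+e)\big\}.$$
These sets are compact, contain $(0,y_*)$, and decrease to $Z_1$ as $\tau\uparrow1$. We claim that on $Z_1$,
$$\rho(x)<\Lambda,\qquad|x-y|>\tfrac12,\qquad|x|<N/2.\tag{26}$$

The first inequality follows from (23). Let $n$ be given by (B3) at the point $x_*+rx$ and scale $r$. Comparing (22) with (B3) for $\xi'=n$ and $\xi=n+2e-2\theta n$ gives $n\cdot e>\theta-\varepsilon/2$. In particular $|n-e|\le\frac12$. Since $v(x)\ge v(y+e)$, (B3) with $\xi=0$ gives $(y+e-x)\cdot n<\varepsilon$. Hence
$$(x-y)\cdot n>\theta-2\varepsilon,\tag{27}$$
which proves the second inequality.

Suppose that $|x|\ge N/2$. Let $k=\lfloor|x|/2\rfloor$ and $\hat x=x/|x|$. Applying (22) $k$ times shows that $B(p+2ke,2k\theta)\subset\Omega$ for every $p\in\Omega\cap B_{2N}$. By approximation this holds for both $p=0$ and $p=x$. Since $\rho(0)<\Lambda$ and $\rho(x)<\Lambda$, we get $|\pm x-2ke|\ge2k\theta-\Lambda$.

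For large $N$ this gives $|\pm\hat x-e|\ge0.85$, and so $|\hat x\pm n|\ge\frac13$. Therefore
$$1-(\hat x\cdot n)^2=\tfrac14|\hat x-n|^2|\hat x+n|^2\ge\tfrac1{18}.$$
By (24), $E(x,n)\ge1/(288A)>2\varepsilon$. Together with (27), this gives $\Phi(x,y)>\theta$, a contradiction. So (26) holds.

By compactness, (26) also holds on $Z_\tau$ for all $\tau<1$ close to $1$. Fix such a $\tau$ for which, in addition, $(1-\tau)\sup v\le\gamma^2V_r(\Lambda)/\Lambda$.

**Step 4: an interior contact.** Let $(x_0,y_0)$ minimize $\Phi$ on $Z_\tau$. Put $y_1=y_0+e$ and $n_0=(x_0-y_0)/|x_0-y_0|$. By (25) there is a rotation $T$ with
$$T\nabla_x\Phi(x_0,y_0)=-\nabla_y\Phi(x_0,y_0),\qquad\|T-\mathrm{Id}\|\lesssim1/N.$$
The function
$$z\mapsto\Phi(x_0+z,y_0+Tz)=F\Big(x_0-y_0+z-Tz,\ \frac{x_0+z}N,\ \frac{y_0+Tz}N\Big)$$
has zero gradient at $0$. Its Hessian is $O(N^{-2})$ for $|z|\le\ell:=c_0N$, where $c_0<\frac12$ is a small constant. By (25), for such $z$ and $0\le t\le\frac1{100}$,
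$$\partial_t\,\Phi(x_0+z,\,y_0+Tz+tn_0)\le-\tfrac12.$$
Define
$$S(z)=Tz+C_1N^{-2}|z|^2n_0.$$
Choose the constant $C_1$ large, and then decrease $c_0$ so that $C_1c_0^2\le\frac1{100}$. Then $\Phi(x_0+z,y_0+S(z))<\Phi(x_0,y_0)$ for $0<|z|\le\ell$. These pairs do not belong to $Z_\tau$, although $|x_0+z|<N$. Since $v=0$ outside $\overline\Omega$, it follows that
$$v(x_0+z)\le\tau v(y_1+S(z))\quad(|z|\le\ell),\qquad v(x_0)=\tau v(y_1).\tag{28}$$

Suppose that $v(x_0)=0$. Then $x_0\in\partial\Omega$ and $y_1\notin\Omega$. By (B2) and (3), there are $z_k\to0$ with $v(x_0+z_k)=(1+o(1))V_r(|z_k|)$. Since $\rho(y_1+S(z_k))\le(1+o(1))|z_k|$, condition (3) also gives $v(y_1+S(z_k))\le(1+o(1))V_r(|z_k|)$. This contradicts (28), because $\tau<1$. Hence $x_0,y_1\in\Omega$.

**Step 5: using the equation.** By (28) and the rotation invariance of $j_r$,
$$\mathrm{p.v.}\!\int\big[\tau v(y_1+Tz)-v(x_0+z)\big]j_r(z)\,dz=L_rv(x_0)-\tau L_rv(y_1)=O(V(r))=O(N^{-a}).\tag{29}$$
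By (8), the bracket is $O(W_r(|z|))$. By (7), the region $|z|>\ell$ contributes $O(1/V_r(\ell))=O(N^{-a})$.

We now replace $Tz$ by $S(z)$ on the annulus $\mathcal A=\{\eta<|z|<\ell\}$. Let $g(\zeta)=v(y_1+\zeta)-v(y_1)$, so that $|g(\zeta)|\lesssim V_r(|\zeta|)$. The map $S$ is a diffeomorphism of $B_{2\ell}$ onto its image, with $\|DS(z)-T\|\lesssim|z|/N^2$. By (6),
$$\big|j_r(S(z))\det DS(z)-j_r(z)\big|\lesssim N^{-2}|z|^{1-d}V_r(|z|)^{-2}.$$
The symmetric difference of $S(\mathcal A)$ and $\mathcal A$ lies in the two shells $\big||\zeta|-t\big|\lesssim t^2/N^2$, with $t=\eta$ and $t=\ell$. A change of variables therefore gives
$$\Big|\int_{\mathcal A}\big[g(S(z))-g(Tz)\big]j_r(z)\,dz\Big|\lesssim\frac1{N^2}\Big(\int_0^\ell\frac{dt}{V_r(t)}+\frac\eta{V_r(\eta)}+\frac\ell{V_r(\ell)}\Big)\lesssim\frac1N.$$
Here we used $V_r(t)\gtrsim t^{a'}$ for $t\le1$, with $a'<1$, and $V_r(t)\ge1$ for $t\ge1$. Letting $\eta\to0$, we deduce from (29) that
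$$\int_{B_\ell}\big[\tau v(y_1+S(z))-v(x_0+z)\big]j_r(z)\,dz\lesssim N^{-a}.\tag{30}$$
The integrand is nonnegative by (28).

By (21) and (26), there is a ball $B'\subset B_{9\Lambda}\subset B_\ell$ of radius $\Lambda$ on which $\Lambda\le\rho(x_0+z)\le10\Lambda$. For $z\in B'$,
$$|x_0+z-y_0-S(z)|\le\theta-\gamma+O(\Lambda/N)\le\theta-\gamma/2.$$
By (23) and the choice of $\tau$, the bracket in (30) is $\gtrsim\gamma V_r(\Lambda)/\Lambda$ on $B'$. By (6) and (5), the integral in (30) is then
$$\gtrsim\frac{\gamma}{\Lambda V_r(\Lambda)}\gtrsim\Lambda^{-3}=N^{-3a/4}.$$
This contradicts (30) for large $N$. ∎

### Proof of Theorem A

Fix $z\in\partial D$. Put $N_k=2^{k/2}N_*$ for $k\ge1$, where $N_*\ge N_0$ is so large that $\sum_{k\ge1}N_k^{-\beta}\le0.05$.

By Lemma 4, $u_{z,r}\to V_0(y\cdot e)$ along a sequence $r\to0$, for some unit vector $e$. By (21), for small $r$ in this sequence, every $x\in B_{14N_*}$ with $u_{z,r}(x)>0$ satisfies $x\cdot e\ge-0.01$. If $|x-y|\le0.95$, then $(y+e)\cdot e\ge x\cdot e+0.05$. Since $V_0$ is strictly increasing on $[0,\infty)$, uniform convergence gives
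$$\operatorname{Mon}\big(r_0,0.95,B(z,14N_*r_0)\big)\quad\text{for some }r_0\text{ with }14N_*r_0\le\ell_0.$$

Let $r_k=2^{-k}r_0$. Apply Proposition 5 with $(r,N)=(r_k,N_k)$ for $k=1,2,\dots$ in turn. At step $k$, the parameter $\theta$ decreases by $N_k^{-\beta}$ and the radius of the ball decreases by $5N_kr_k$. Since $\sum_{k\ge1}5N_kr_k<13N_*r_0$, the property $\operatorname{Mon}(r_k,0.9,B)$ holds for every $k$, where $B=B(z,N_*r_0)$.

By chaining these inequalities and using continuity, $u$ is nondecreasing in $B$ in every direction $e+\xi$ with $|\xi|\le0.9$. Since $D\cap B=\{u>0\}\cap B$, near $z$ the set $D$ is the strict epigraph of a Lipschitz function in the direction $e$.

Thus $D$ has Lipschitz boundary. At every boundary point with a tangent plane, (3) implies (4). Section 3 now applies, under either hypothesis on $f$, and gives the conclusion. ∎

### Proof of Corollary C

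By the comparison principle, $u\ge0$. Take a ball $B\subset D$ whose boundary meets $\partial D$ at a point $z$. By comparison again, $u$ dominates the mean exit time from $B$. This exit time is comparable to $V(\operatorname{dist}(\cdot,B^c))$ by [BGR, Section 4]. Approaching $z$ along the radius of $B$ shows that $c>0$, so Theorem A applies. ∎
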